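\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}
\title{A Barrier Proof of Long-time Existence and Convergence for
Graphic Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.-T. Wang's theorem on the mean curvature
flow of the graph of a map $f:\Sigma_1\to\Sigma_2$ with
$\det(g+f^*h)<2$, in any dimension and codimension. Let $\eta$ be the
Jacobian of the projection from the graph to $\Sigma_1$. We show that a
multiple of $\eta-1/\sqrt2$ is a barrier for the norm of the second
fundamental form. The scalar maximum principle then gives an explicit
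curvature bound for all time and, when the domain is positively curved,
exponential convergence to a constant map.
\end{abstract}

\section{Introduction}

A map between Riemannian manifolds can be deformed by moving its graph
by mean curvature in the product space. For real-valued functions, the
long-time behavior of this flow was analyzed by Ecker and Huisken
\cite{eh1,eh2}. In higher codimension the basic theorem is due to Wang
\cite{w}, who showed that a pointwise bound on the first derivatives of
the initial map excludes singularities. This article proves his theorem
by the maximum principle.

Throughout, $(\Sigma_1,g)$ and $(\Sigma_2,h)$ are closed connected
Riemannian manifolds of dimensions $n$ and $m$, and
$f:\Sigma_1\to\Sigma_2$ is smooth. We assume that the sectional
curvatures satisfy
\begin{equation}\label{curv}
\sec_{\Sigma_1}\ \geq\ \kappa\ \geq\ \sec_{\Sigma_2}
\qquad\text{for a constant }\kappa\geq0,
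\end{equation}
and that, in $g$-orthonormal frames,
\begin{equation}\label{slope}
\det(g_{ij}+(f^*h)_{ij})<2.
\end{equation}
Put $\delta=\min_{\Sigma_1}\det(g_{ij}+(f^*h)_{ij})^{-1/2}-1/\sqrt2>0$.

\vskip 10pt\noindent{\bf Theorem A.} {\it Under (\ref{curv}) and
(\ref{slope}), the mean curvature flow starting from the graph of $f$
is smooth for all $t\geq0$ and consists of graphs of maps
$f_t:\Sigma_1\to\Sigma_2$ that satisfy (\ref{slope}). Its second
fundamental form obeys
\begin{equation}\label{estimate}
|A|^2\leq\frac1{\delta^2}\Big(K+\frac1t\Big),
\end{equation}
where $K$ depends only on $\Sigma_1$ and $\Sigma_2$.}\vskip 10pt

The initial map enters (\ref{estimate}) only through its first
derivatives. Positive curvature of the domain gives convergence.

\vskip 10pt\noindent{\bf Theorem B.} {\it If in addition $n\geq2$ and
$\kappa>0$, then $f_t$ converges to a constant map as $t\to\infty$,
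exponentially fast in every $C^j$ norm.}\vskip 10pt

Theorems A and B of \cite{w} concern constant curvatures $k_1\geq|k_2|$,
with $k_1+k_2>0$ for convergence. They follow on taking $\kappa=k_1$.
(The condition $n\geq2$ is implicit in the positivity of $k_1$.) The
more general hypothesis (\ref{curv}) is that of Lee and Lee \cite{ll},
and it costs nothing here.

The proof in \cite{w} excludes singularities indirectly. It uses a
weighted form of Huisken's monotonicity formula, a parabolic blow-up,
and White's regularity theorem \cite{wh}. Convergence then requires a
separate curvature estimate for large times and Simon's theorem
\cite{si}. The extensions to larger classes of maps in
\cite{tw,ll,ss} keep the blow-up argument and White's theorem.

None of these tools is used below. Let $\eta$ be the Jacobian of the
projection from the moving graph to $\Sigma_1$, and let
$w=\eta-1/\sqrt2$, so that (\ref{slope}) reads $w>0$. We show that
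\[
\heat w\geq3|A|^2\,w,\qquad\text{whereas}\qquad
\heat|A|\leq(2|A|^2+K)\,|A|
\]
wherever $|A|\geq1$. Since $3>2$, the function $|A|$ cannot reach a
large multiple of $w$. This is the whole regularity argument.

Controlling $|A|$ by the Jacobian is an idea of Ecker and Huisken. The
closest earlier work in higher codimension is in Euclidean space. Wang
\cite{wl} subtracts a constant from the Jacobian to obtain a curvature
estimate, but his constant must be close to $1$, depending on the
dimensions. The factor $2-\eta^{-2}$ used below appears in Lemma 3.1 of
that paper. Xin and Yang \cite{xy} obtain curvature estimates under the
weaker bound $\det<4$. They use a nonlinear function of $\eta$, a
refined Hessian estimate on the Grassmannian, and the sharp constant in
the inequality for $|A|^2$. Our observation is that the threshold
$1/\sqrt2$ of the theorem can itself be subtracted, in all dimensions,
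with only Cauchy--Schwarz estimates. One differential inequality then
preserves the hypothesis, bounds the curvature by a linear comparison,
and gives the decay. We do not recover the results of \cite{tw,ll,ss}
for maps that violate (\ref{slope}).

General facts about the flow are recalled in \S2, the inequality for $w$
is derived in \S3, and the theorems are proved in \S4. No result of
\cite{w} is assumed.

\section{Preliminaries}

Let $M=\Sigma_1\times\Sigma_2$. Its curvature tensor is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $F_t:\Sigma_1\to M$,
$t\in[0,T)$, be the maximal smooth solution of $\partial_tF=H$ with
$F_0=\mathrm{id}\times f$. We write $\Sigma_t$ for the moving
submanifold, $\Delta$ for its Laplacian, and $A_\alpha$ for the
symmetric matrix of $A$ in the direction of the $\alpha$-th vector of an
orthonormal normal frame.

Besides short-time existence, we use two standard facts. They hold for
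every mean curvature flow of a closed submanifold of a closed manifold;
see \cite[\S\S3.1--3.3]{sm}, and also \cite{ab} and \cite[(2.2)]{wl} for
the Euclidean case.

\begin{enumerate}
\item[(I)] If $|A|$ is bounded on $[0,T)$, then $T=\infty$ and each
$|\nabla^jA|$ is bounded on $[0,\infty)$.
\item[(II)] The parabolic Simons identity holds:
\[
\heat|A|^2=-2|\nabla A|^2
+2\sum_{\alpha,\beta}\Big(\langle A_\alpha,A_\beta\rangle^2
+|[A_\alpha,A_\beta]|^2\Big)+E.
\]
Here $E$ consists of contractions of $R\otimes A\otimes A$ and
$\nabla R\otimes A$. Thus $|E|\leq K(1+|A|^2)$ for a constant $K\geq1$
depending only on $\Sigma_1$ and $\Sigma_2$.
\end{enumerate}

The matrix estimate in the next proof is classical; compare \cite{cdk}.

\begin{lem}\label{simons}
Wherever $|A|\geq1$, we have $\heat|A|\leq2|A|^3+K|A|$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be symmetric matrices, and choose a basis in which
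$P=\mathrm{diag}(p_i)$. Then
\[
\langle P,Q\rangle^2+|[P,Q]|^2
=\Big(\sum_ip_iQ_{ii}\Big)^2+\sum_{i\neq j}(p_i-p_j)^2Q_{ij}^2
\leq2|P|^2|Q|^2 .
\]
So the sum in (II) is at most $2|A|^4$. Since
$|\nabla|A||\leq|\nabla A|$,
\[
2|A|\heat|A|=\heat|A|^2+2|\nabla|A||^2\leq4|A|^4+2K|A|^2
\]
wherever $|A|\geq1$.
\end{proof}

Suppose now that $\Sigma_t$ is the graph of $f_t$, and put
$G=\mathrm{id}\times f_t$. The linear map $L(U_1,U_2)=U_2-df_t(U_1)$
vanishes on $T\Sigma_t$ and is the identity on $T\Sigma_2$. The Hessian
of $G$ is $(0,\nabla df_t)$, with normal part $A$, and the velocity of
$G$ is $(0,\partial_tf_t)$, with normal part $H$. Applying $L$ gives
\begin{equation}\label{graph}
\nabla df_t=L\,A(dG,dG),\qquad
\partial_tf_t=LH=\mathrm{tr}_{g+f_t^*h}\nabla df_t .
\end{equation}

\section{Evolution inequality for the Jacobian}

Let $\eta\in[0,1]$ be the absolute Jacobian of the projection
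$\pi_1:\Sigma_t\to\Sigma_1$, and let $w=\eta-1/\sqrt2$. Near a point
where $\eta>0$, the submanifold is the graph of a local map $f_t$. There
$\eta=\langle\Omega,\gamma\rangle$, where $\gamma$ and $\Omega$ are the
unit $n$-vectors of $T\Sigma_t$ and $T\Sigma_1$, with compatible local
orientations. Note that $\Omega$ is parallel in $M$.

At such a point choose an oriented orthonormal basis $\{a_i\}$ of
$T\Sigma_1$ for which the vectors $b_i=df_t(a_i)$ are mutually
orthogonal. Set $\lambda_i=|b_i|$ and
\[
e_i=\frac{a_i+b_i}{\sqrt{1+\lambda_i^2}},\qquad
N_i=\frac{\lambda_i^2a_i-b_i}{\sqrt{1+\lambda_i^2}} .
\]
Then $\{e_i\}$ is an orthonormal basis of $T\Sigma_t$, and $N_i$ is a
normal vector of length $\lambda_i$. We have
\begin{equation}\label{df}
\eta^{-2}=\prod_i(1+\lambda_i^2)\geq1+\sum_i\lambda_i^2=1+|df_t|^2 .
\end{equation}
In particular (\ref{slope}) means $w>0$, and $\delta$ is the minimum of
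$w$ at $t=0$. Since $e_i+N_i=\sqrt{1+\lambda_i^2}\,a_i$,
\begin{equation}\label{omega}
\Omega=\eta\,(e_1+N_1)\wedge\cdots\wedge(e_n+N_n).
\end{equation}

The following is Wang's evolution equation \cite[\S3]{w}, in a form
that is easy to estimate. We write $A_{ik}=A(e_i,e_k)$.

\begin{lem}\label{evolution}
Wherever $\eta>0$,
\[
\frac{\heat\eta}{\eta}=|A|^2
-\sum_{k}\sum_{i\neq j}\langle N_i\wedge N_j,A_{ik}\wedge A_{jk}\rangle
+\sum_{i\neq k}\langle R(e_i,e_k)e_k,N_i\rangle .
\]
\end{lem}

\begin{proof}
Extend $\{e_i\}$ to a local orthonormal tangent frame with
$\nabla e_i=0$ at the given point, so that
$\gamma=e_1\wedge\cdots\wedge e_n$. Let $\gamma_i(X)$ denote $\gamma$
with $e_i$ replaced by $X$. Let $\gamma_{ij}(X,Y)$ denote $\gamma$ with
$e_i,e_j$ replaced by $X,Y$. Write $D$ for the connection of $M$ along
$F$. Only the normal part of $De_i$ contributes to $D\gamma$, so
\[
D_t\gamma=\sum_i\gamma_i(\nabla^\perp_iH),\qquad
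D_k\gamma=\sum_i\gamma_i(A_{ik}).
\]
At the given point $D_ke_j=A_{jk}$ and
$D_kA_{ik}=(\nabla_kA)_{ik}-\sum_l\langle A_{ik},A_{lk}\rangle e_l$.
Hence
\[
\sum_kD_kD_k\gamma=\sum_{i,k}\gamma_i\big((\nabla_kA)_{ik}\big)
-|A|^2\gamma+\sum_k\sum_{i\neq j}\gamma_{ij}(A_{ik},A_{jk}).
\]
The Codazzi equation gives
$\nabla_i^\perp H-\sum_k(\nabla_kA)_{ik}=\sum_k(R(e_i,e_k)e_k)^\perp$.
Subtract the last display from $D_t\gamma$ and pair with the parallel
$n$-vector $\Omega$. This proves the formula, because by (\ref{omega}),
for normal vectors $X$ and $Y$,
\[
\langle\Omega,\gamma_i(X)\rangle=\eta\langle N_i,X\rangle,\qquad
\langle\Omega,\gamma_{ij}(X,Y)\rangle
=\eta\langle N_i\wedge N_j,X\wedge Y\rangle .
\]
\end{proof}

\begin{pro}\label{key}
Assume (\ref{curv}). Wherever $w>0$,
\begin{equation}\label{main}
\heat w\geq3w\,\Big(|A|^2+(n-1)\kappa\,(1-\eta)\Big).
\end{equation}
\end{pro}

\begin{proof}
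By (\ref{df}), $1-|df_t|^2\geq2-\eta^{-2}>0$. We estimate the two sums
in Lemma \ref{evolution}. By the Cauchy--Schwarz inequality,
\[
\sum_k\sum_{i\neq j}\langle N_i\wedge N_j,A_{ik}\wedge A_{jk}\rangle
\leq\sum_k\Big(\sum_i\lambda_i|A_{ik}|\Big)^2\leq|df_t|^2|A|^2 .
\]
For $i\neq k$, since $M$ is a product,
\[
\begin{split}
\langle R(e_i,e_k)e_k,N_i\rangle
&=\frac{\lambda_i^2\langle R(a_i,a_k)a_k,a_i\rangle
-\langle R(b_i,b_k)b_k,b_i\rangle}{(1+\lambda_i^2)(1+\lambda_k^2)}\\
&\geq\frac{\kappa\,\lambda_i^2(1-\lambda_k^2)}
{(1+\lambda_i^2)(1+\lambda_k^2)}
\ \geq\ \kappa\,\eta^2\lambda_i^2\,(1-|df_t|^2).
\end{split}
\]
Therefore
\[
\heat w\geq\eta\,(1-|df_t|^2)\,
\Big(|A|^2+(n-1)\kappa\,\eta^2|df_t|^2\Big).
\]
Since $\eta^2>\frac12$, we have
$\eta^2|df_t|^2\geq\frac12\sum_i\log(1+\lambda_i^2)=-\log\eta\geq1-\eta$.
Finally, the factor in front is divisible by $w$ with room to spare:
\[
\eta\,(1-|df_t|^2)\geq2\eta-\frac1\eta
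=\Big(2+\frac{\sqrt2}{\eta}\Big)\,w\geq3w .
\]
\end{proof}

\section{Long-time existence and convergence}

\noindent{\bf Theorem A.} {\it Under (\ref{curv}) and (\ref{slope}),
$T=\infty$, each $\Sigma_t$ is the graph of a map $f_t$ satisfying
(\ref{slope}), and $|A|^2\leq\delta^{-2}(K+1/t)$.}\vskip 10pt

\begin{proof}
As long as $w$ is positive, it is a supersolution of the heat equation
by (\ref{main}), so its minimum does not decrease. Hence $w\geq\delta$
on $[0,T)$. In particular $\pi_1\circ F_t$ is a local diffeomorphism of
the closed manifold $\Sigma_1$, and so a covering. Its number of sheets,
$\int\eta\,d\mu_t/\mathrm{vol}(\Sigma_1)$, is continuous in $t$ and
equals $1$ at $t=0$. Thus $\Sigma_t$ is the graph of a map $f_t$
satisfying (\ref{slope}).

Let $\phi(t)=\delta^{-1}(K+1/t)^{1/2}$, and note that
$-\phi'\leq\phi/(2t)$. We claim that
\[
|A|<\phi\,w\qquad\text{for }0<t<T .
\]
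This holds for small $t$, because $\phi\to\infty$ as $t\to0$. If the
claim fails, there is a first time $t>0$ and a point at which
$|A|=\phi w$. At that point
\[
|A|^2\geq\phi^2\delta^2=K+\frac1t>1,
\]
so $|A|$ is smooth nearby. Lemma \ref{simons} and Proposition \ref{key}
give
\[
\begin{split}
0\leq\heat(|A|-\phi w)
&\leq2|A|^3+K|A|-3|A|^2\phi w+\frac{\phi w}{2t}\\
&=|A|\Big(K+\frac1{2t}-|A|^2\Big)<0 .
\end{split}
\]
This contradiction proves the claim. As $w<1$, the estimate
(\ref{estimate}) follows. The flow is smooth near $t=0$, so $|A|$ is
bounded on $[0,T)$, and $T=\infty$ by (I).
\end{proof}

\noindent{\bf Theorem B.} {\it If in addition $n\geq2$ and $\kappa>0$,
then $f_t$ converges to a constant map, exponentially fast in every
$C^j$ norm.}\vskip 10pt

\begin{proof}
Let $\sigma=3(n-1)\kappa\delta>0$. By (\ref{main}) and $w\geq\delta$,
\[
\heat(1-\eta)\leq-\sigma(1-\eta).
\]
The maximum principle and (\ref{df}) give
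\[
|df_t|^2\leq\eta^{-2}-1\leq4(1-\eta)\leq4e^{-\sigma t}.
\]

By Theorem A and (I), each $|\nabla^jA|$ is bounded on $[0,\infty)$.
Differentiating the first identity in (\ref{graph}) $j$ times bounds
$\nabla^{j+1}df_t$ in terms of $df_t,\dots,\nabla^jdf_t$ and
$A,\dots,\nabla^jA$. By induction, all derivatives of $f_t$ are bounded
uniformly in $t$. Fix a smooth embedding $\Sigma_2\subset\R^N$ and
regard $df_t$ as an $\R^N$-valued one-form on $\Sigma_1$. The standard
interpolation inequality yields, for every $j$,
\[
\|df_t\|_{C^j}\leq C_j\,\|df_t\|_{C^0}^{1/2}\,\|df_t\|_{C^{2j}}^{1/2}
\leq C_j'\,e^{-\sigma t/4}.
\]
The second identity in (\ref{graph}) now gives
$|\partial_tf_t|\leq Ce^{-\sigma t/4}$. Hence $f_t$ converges uniformly,
at this rate, to a map $f_\infty$. Since $df_t\to0$ at the same rate in
every $C^j$, the map $f_\infty$ is constant and the convergence is
exponential in every $C^j$.
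\end{proof}

\end{document}
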